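\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{\sf K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\DeclareMathOperator{\conv}{conv}

\title{An elementary proof of the non-representability\\
of finite projective planes by convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tancer's theorem that, for every $d$, projective
planes of sufficiently large order cannot be represented by convex sets in
$\R^d$. The original proof depends on Pach's positive-fraction selection
theorem. We use instead a centerpoint and an induction on the dimension, whose
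step consists of sorting some numbers and subtracting one vector from the
others. The only result quoted without proof is Helly's theorem. As in
Tancer's paper, it follows that no fixed dimension suffices to represent all
2-collapsible simplicial complexes.
\end{abstract}

\section{Introduction}

\heading{Intersection patterns of convex sets.}
The dimension of a space restricts the ways in which its convex subsets can
intersect. The basic restriction is Helly's theorem~\cite{helly}: a finite
family of convex sets in $\R^d$ has a common point provided that every
subfamily with at most $d+1$ members has one.

Such restrictions are conveniently expressed through the \emph{nerve} of the
family, the simplicial complex whose faces are the subfamilies with a common
point. Complexes isomorphic to nerves of finite families of convex sets in
$\R^d$ are called \emph{$d$-representable}. Suppose that a face $\sigma$ of a
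complex has at most $d$ vertices and lies in exactly one maximal face. The
deletion of all faces containing $\sigma$ is then an \emph{elementary
$d$-collapse}, and a complex is \emph{$d$-collapsible} if such steps can
delete it entirely.

Wegner~\cite{wegner} proved that $d$-representability implies
$d$-collapsibility. Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{akmm} asked
for a weak converse, in which the dimension of the representation may be any
function of $d$. Matou\v{s}ek and Tancer~\cite{mt} found that such a function
would have to be at least $2d-1$, and Tancer~\cite{tancer} then used
projective planes to rule it out altogether.

\heading{Finite projective planes.}
A \emph{projective plane} $(P,\L)$ of order $q\ge2$ has $n=q^2+q+1$ points and
$n$ lines. Each line is a set of $q+1$ points, and each point is on $q+1$
lines. Two distinct points lie on exactly one line, and two distinct lines
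share exactly one point. A \emph{representation by convex sets} in $\R^d$
assigns a convex set $C_\ell\subseteq\R^d$ to each line $\ell$ so that, for
all $\ell_1,\dots,\ell_k\in\L$,
\[
C_{\ell_1}\cap\dots\cap C_{\ell_k}\neq\emptyset
\quad\Longleftrightarrow\quad
\ell_1\cap\dots\cap\ell_k\neq\emptyset .
\]
We reprove the main theorem of~\cite{tancer}, with an explicit threshold.

\begin{theorem}
\label{ThmMain}
Let $d\ge1$. No projective plane of order
$q>\bigl((d+1)6^d\bigr)^{d+1}$ has a representation by convex sets in $\R^d$.
\end{theorem}

The proof in~\cite{tancer}, also presented in the survey~\cite{survey}, is the
only earlier one known to us. It picks a point $x_p\in\R^d$ for each $p\in P$,
puts these points in general position, and applies Pach's selection
theorem~\cite{pach}. Alon's expansion bound for projective planes~\cite{alon}
then shows that the selected point belongs to too many of the $C_\ell$. Most
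of the difficulty lies in Pach's theorem. Its proof starts from a point
covered by a positive fraction of the simplices, and continues with weak
hypergraph regularity and the same-type lemma (see~\cite[Chapter~9]{matousek})
or with cuttings~\cite{fps}.

We keep Tancer's points $x_p$, his aim of finding a point in too many sets,
and his use of expansion. However, we need no selection theorem, because any
centerpoint of the $x_p$ will do. Each $C_\ell$ that misses the centerpoint
yields a half-space containing many of the $x_p$, but none with $p\in\ell$. A
short induction shows that many of these half-spaces contain the \emph{same}
large set of points, which expansion forbids. General position plays no role,
so the reduction to open sets in~\cite{tancer} is not needed either. The
details are in Section~\ref{SecPrf}.

In Section~\ref{SecGap} we recall how the theorem gives Tancer's answer to the
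question of Alon et al.

\begin{corollary}[Tancer~\cite{tancer}]
\label{CorGap}
Let $d$ and $q$ be as in Theorem~\ref{ThmMain}. The complex $\K$ formed by the
collinear sets of points of a projective plane of order $q$ is 2-collapsible
but not $d$-representable.
\end{corollary}

\section{Proof of the main result}
\label{SecPrf}

We use three lemmas. The first one finds many half-spaces with many points in
common. All families of vectors below are finite and may contain repetitions.

\begin{lemma}
\label{LemPivot}
Let $d\ge0$, $n\ge1$ and $\gamma>0$. Let $(x_p)_{p\in P}$ and
$(u_\ell)_{\ell\in\M}$ be families of vectors in $\R^d$, with $|P|\le n$ and
$\M\ne\emptyset$. Suppose that for each $\ell\in\M$ at least $6^d\gamma n$
indices $p\in P$ satisfy $\ip{u_\ell}{x_p}\ge0$. Then there are $A\subseteq P$
and $\B\subseteq\M$ with $|A|\ge\gamma n$ and $|\B|\ge\gamma^d|\M|$ such that
\[
\ip{u_\ell}{x_p}\ge0\qquad\text{for all $p\in A$ and $\ell\in\B$.}
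\]
\end{lemma}

Apart from the constants, this statement is known. Results of this type go
back to Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir~\cite{apprs}, who used
Yao--Yao partitions. A version with other constants follows from the density
theorem of Fox, Pach and Suk~\cite{fps}, proved with cuttings, and also from
the container lemma of Braverman, Kol, Moran and Saxena~\cite{bkms}, proved
with $\varepsilon$-nets. We have not seen the following proof elsewhere, but
its ingredients have precedents. Megiddo's multidimensional
search~\cite{megiddo} combines medians with the elimination of a coordinate,
and Kane, Lovett and Moran~\cite{klm} infer signs by sorting rescaled inner
products.

\begin{proof}[Proof of Lemma~\ref{LemPivot}]
We use induction on $d$, keeping $n$ and $\gamma$ fixed. For $d=0$ all inner
products vanish, and we take $A=P$ and $\B=\M$.

Let $d\ge1$ and put $m:=6^{d-1}\gamma n$. Multiplying $x_p$ by a positive
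number changes no signs, so we may assume that the last coordinate of each
$x_p$ is $-1$, $0$ or $1$. This divides $P$ into three \emph{classes}.

For each $\ell\in\M$ choose a class containing $k\ge2m$ indices $p$ with
$\ip{u_\ell}{x_p}\ge0$, and sort these indices so that
\[
0\le\ip{u_\ell}{x_{p_1}}\le\dots\le\ip{u_\ell}{x_{p_k}}.
\]
Call $p_1,\dots,p_{\lceil k/2\rceil}$ the \emph{pivots} of $\ell$. If $s$ is a
pivot of $\ell$, then $\ip{u_\ell}{x_s}\ge0$, and the part of the list from
$s$ onwards shows that
\begin{equation}
\label{EqPivot}
\ip{u_\ell}{x_p-x_s}\ge0
\quad\text{for at least $m$ indices $p$ in the class of $s$.}
\end{equation}
Every $\ell$ has at least $m\ge\gamma|P|$ pivots. By averaging, some $s\in P$
is a pivot of all members of a set $\M'\subseteq\M$ with
$|\M'|\ge\gamma|\M|$. Let $P'$ be the class of $s$.

The vectors $x_p-x_s$ with $p\in P'$ have last coordinate $0$. We can
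therefore drop the last coordinate from them and from the $u_\ell$,
$\ell\in\M'$, without changing the inner products in~\eqref{EqPivot}. The
induction hypothesis gives $A\subseteq P'$ and $\B\subseteq\M'$ with
$|A|\ge\gamma n$ and $|\B|\ge\gamma^{d-1}|\M'|\ge\gamma^d|\M|$ such that
$\ip{u_\ell}{x_p-x_s}\ge0$ for all $p\in A$ and $\ell\in\B$. For these pairs,
$\ip{u_\ell}{x_p}\ge\ip{u_\ell}{x_s}\ge0$.
\end{proof}

The second lemma is a form of Alon's expansion bound~\cite{alon}, which Alon,
Haussler and Welzl~\cite{ahw} had already used in the study of representations
by half-spaces. We give the standard second-moment proof.

\begin{lemma}
\label{LemExp}
Let $(P,\L)$ be a projective plane of order $q$ with $n$ points. If no point
of $A\subseteq P$ lies on a line of $\B\subseteq\L$, then $|A||\B|\le qn$.
\end{lemma}

\begin{proof}
Assume that $a:=|A|>0$, and put $k_\ell:=|\ell\cap A|$ for $\ell\in\L$.
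Counting points and ordered pairs of points of $A$ gives $\sum k_\ell=(q+1)a$
and $\sum k_\ell(k_\ell-1)=a(a-1)$, so $\sum k_\ell^2=a^2+qa$. Since
$(q+1)^2\ge n$, the mean $\mu=(q+1)a/n$ of the $k_\ell$ satisfies
$n\mu^2\ge a^2$. As $k_\ell=0$ for $\ell\in\B$, we get
\[
|\B|\,\frac{a^2}{n}\le|\B|\mu^2\le\sum_{\ell\in\L}(k_\ell-\mu)^2
=a^2+qa-n\mu^2\le qa. \qedhere
\]
\end{proof}

The third lemma is Rado's centerpoint theorem~\cite{rado}, with its usual
proof (see~\cite[Section~1.4]{matousek}).

\begin{lemma}
\label{LemCenter}
For every family $(x_p)_{p\in P}$ of $n\ge1$ points in $\R^d$ there is a point
$c$ such that, for each $u\in\R^d$, at least $n/(d+1)$ indices $p$ satisfy
$\ip{u}{x_p-c}\ge0$.
\end{lemma}

\begin{proof}
Call $S\subseteq P$ \emph{large} if $|P\setminus S|<n/(d+1)$. Any $d+1$ large
sets share an element. By Helly's theorem, some point $c$ lies in
$\conv\{x_p:p\in S\}$ for all large $S$. For $S=\{p:\ip{u}{x_p-c}<0\}$ this
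convex hull misses $c$, so this $S$ is not large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Suppose that convex sets $C_\ell\subseteq\R^d$ represent a projective plane
$(P,\L)$ of order $q$, and let $n=q^2+q+1$. For each $p\in P$ choose
$x_p\in\bigcap_{\ell\ni p}C_\ell$. Translate everything so that the point $c$
of Lemma~\ref{LemCenter} is the origin.

Let $\M:=\{\ell\in\L:0\notin C_\ell\}$. The lines outside $\M$ pass through a
common point of $P$, so there are at most $q+1$ of them. Thus $|\M|\ge q^2$.

For $\ell\in\M$ the polytope $\conv\{x_p:p\in\ell\}$ lies in $C_\ell$ and
hence misses the origin. Let $-u_\ell$ be its point nearest to the origin.
Then
\begin{equation}
\label{EqSep}
\ip{u_\ell}{x_p}\le-\|u_\ell\|^2<0\qquad\text{for all $p\in\ell$.}
\end{equation}
On the other hand, by the choice of the origin, $\ip{u_\ell}{x_p}\ge0$ for at
least $n/(d+1)$ points $p\in P$. So Lemma~\ref{LemPivot} applies with
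$\gamma:=1/\bigl((d+1)6^d\bigr)$. Let $A$ and $\B$ be the sets it provides.
By~\eqref{EqSep}, no point of $A$ lies on a line of $\B$, and
Lemma~\ref{LemExp} yields
\[
\gamma n\cdot\gamma^dq^2\le|A||\B|\le qn .
\]
Therefore $q\le\gamma^{-(d+1)}=\bigl((d+1)6^d\bigr)^{d+1}$.
\end{proof}

\section{Proof of the gap between representability and collapsibility}
\label{SecGap}

This deduction follows~\cite{tancer} and is included to keep the note
self-contained.

\begin{proof}[Proof of Corollary~\ref{CorGap}]
Exchanging the roles of points and lines gives another projective plane of
order $q$, and collinear points become lines with a common point. Convex sets
in $\R^d$ with nerve $\K$ would thus represent this dual plane, contrary to
Theorem~\ref{ThmMain}. The maximal faces of $\K$ are the lines, so $\K$ is
2-collapsible by the next lemma.
\end{proof}

\begin{lemma}
A finite simplicial complex in which any two maximal faces share at most one
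vertex is 2-collapsible.
\end{lemma}

\begin{proof}
Number the vertices and go through the edges $\{i,j\}$, $i<j$, in
lexicographic order, each time deleting all faces that contain the current
edge. Consider the step for $\{i,j\}$, and let $\lambda$ be the unique maximal
face of the original complex containing this edge. Every vertex $h\in\lambda$
with $h<j$ and $h\ne i$ forms an earlier edge with $i$, whereas
$\tau:=\{i,j\}\cup\{h\in\lambda:h>j\}$ contains no earlier edge. So $\tau$ is
the only maximal face of the current complex containing $\{i,j\}$, and the
step is an elementary 2-collapse. At the end only isolated vertices remain,
and they can be collapsed one at a time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon. Eigenvalues, geometric expanders, sorting in rounds, and Ramsey
theory. \emph{Combinatorica} 6 (1986), 207--219.

\bibitem{ahw}
N.~Alon, D.~Haussler and E.~Welzl. Partitioning and geometric embedding of
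range spaces of finite Vapnik--Chervonenkis dimension. In \emph{Proc.\ 3rd
Symposium on Computational Geometry} (1987), 331--340.

\bibitem{akmm}
N.~Alon, G.~Kalai, J.~Matou\v{s}ek and R.~Meshulam. Transversal numbers for
hypergraphs arising in geometry. \emph{Adv.\ in Appl.\ Math.} 29 (2002),
79--101.

\bibitem{apprs}
N.~Alon, J.~Pach, R.~Pinchasi, R.~Radoi\v{c}i\'c and M.~Sharir. Crossing
patterns of semi-algebraic sets. \emph{J.~Combin.\ Theory Ser.~A} 111 (2005),
310--326.

\bibitem{bkms}
M.~Braverman, G.~Kol, S.~Moran and R.~R.~Saxena. Convex set disjointness,
distributed learning of halfspaces, and LP feasibility. arXiv:1909.03547.

\bibitem{fps}
J.~Fox, J.~Pach and A.~Suk. A polynomial regularity lemma for semi-algebraic
hypergraphs and its applications in geometry and property testing.
arXiv:1502.01730.

\bibitem{helly}
E.~Helly. \"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten.
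\emph{Jahresber.\ Deutsch.\ Math.-Verein.} 32 (1923), 175--176.

\bibitem{klm}
D.~M.~Kane, S.~Lovett and S.~Moran. Generalized comparison trees for
point-location problems. arXiv:1804.08237.

\bibitem{matousek}
J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{mt}
J.~Matou\v{s}ek and M.~Tancer. On the gap between representability and
collapsibility. arXiv:0803.3520.

\bibitem{megiddo}
N.~Megiddo. Linear programming in linear time when the dimension is fixed.
\emph{J.~ACM} 31 (1984), 114--127.

\bibitem{pach}
J.~Pach. A Tverberg-type result on multicolored simplices.
\emph{Comput.\ Geom.} 10 (1998), 71--76.

\bibitem{rado}
R.~Rado. A theorem on general measure. \emph{J.~London Math.\ Soc.} 21 (1946),
291--300.

\bibitem{tancer}
M.~Tancer. Non-representability of finite projective planes by convex sets.
\emph{Proc.\ Amer.\ Math.\ Soc.} 138 (2010), 3285--3291. arXiv:0908.4038.

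\bibitem{survey}
M.~Tancer. Intersection patterns of convex sets via simplicial complexes, a
survey. arXiv:1102.0417.

\bibitem{wegner}
G.~Wegner. $d$-collapsing and nerves of families of convex sets.
\emph{Arch.\ Math.} 26 (1975), 317--321.

\end{thebibliography}

\end{document}
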